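\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Scalar $QCD_{4}$ on the periodic null-plane:\\
zero modes, Dirac brackets and time evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry out Dirac's procedure for the Yang-Mills field and for scalar
chromodynamics ($SQCD_4$) on a periodic null-plane, keeping all the zero
modes. The gauge group is any compact simply connected group and the scalars
belong to any representation. For irreducible fields with regular Wilson
loops, and quartic potentials that are uniformly convex in the neutral
directions, the zero-mode constraints decouple and have exactly one solution,
at any coupling and magnetic flux. We give the exact Dirac brackets and prove
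that they generate an evolution. Smooth data of this kind on a single
null-plane extend for a short time to a solution of the field equations if
and only if they obey the constraints, and the solution is unique up to gauge
transformations.
\end{abstract}

\section{Introduction}

A null-plane formulation of a field theory \cite{Dirac} has to supply the
independent data on the surface $x^{+}=0$, their brackets, and an evolution
that carries them to later values of $x^{+}$. Dirac's method for constrained
systems \cite{HT} is the usual way to find the first two. In a gauge theory
it requires the inverse of the covariant derivative $D_{-}$, and the kernel
of this operator, the zero modes, is the main difficulty. The method does not
tell whether the resulting Hamilton equations have solutions.

In \cite{Tomboulis}, Tomboulis quantized the Yang-Mills field in the gauge
$A_{-}=0$. In \cite{CPZ}, Casana, Pimentel and Zambrano classified the
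constraints of the $SU(2)$ theory with a massive complex adjoint scalar and
computed its Dirac brackets in that gauge, removing the zero modes by
boundary conditions. A gauge invariant way to retain these modes is to make
$x^{-}$ periodic. Maskawa and Yamawaki \cite{MY} showed that periodicity
produces new constraints. Franke, Novozhilov and Prokhvatilov \cite{FNP}
derived them for the Yang-Mills field, where $A_{-}$ can only be made
diagonal; the review \cite{FNPP} considers their explicit solution
practically impossible. Pauli, Kalloniatis and Pinsky \cite{PKP} found a
linear constraint in a two-dimensional $SU(2)$ model. The closest work to
ours is that of Kim, Matveev, Pivovarov and Vary \cite{KMPV}. For pure
$SU(2)$ theory in four dimensions they solved Gauss's law, observed that the
zero-mode equation is linear, and inverted it as an expansion in powers of
the fields, with a Green function that discards the transversely constant
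mode.

For null surfaces with boundary, Riello and Schiavina \cite{RS} constructed
the reduced Yang-Mills phase space, and the boundary charges carried by zero
modes were studied in \cite{GLM}. As for the evolution, Neville and Rohrlich
\cite{NR} proved existence and uniqueness for the Klein-Gordon and Dirac
equations. The standard nonlinear theorems use additional data on a second
null hypersurface \cite{Rendall} or on a timelike one \cite{KW}, and they do
not produce periodic solutions. We know of no existence theorem for a
four-dimensional non-abelian theory on the periodic null-plane.

In this paper we solve the constraints without any expansion, for a general
group and self-interacting scalar matter, and we prove such an existence
theorem. The theorem is our main result, and to our knowledge it is new even
for pure $SU(2)$ theory. Section 2 treats the free Yang-Mills field: its
constraints, its equations of motion and its Dirac brackets. Section 3 does
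the same for $SQCD_4$, where a cancellation separates the scalar zero modes
from the vector ones. Section 4 solves the initial value problem of both
models. We close with some remarks on the scope of the results.

\section{Free Yang-Mills field}

Let $G$ be a compact, connected and simply connected group with Lie algebra
$\mathfrak g$. We absorb the couplings in an invariant inner product, so that
$D_\mu=\partial_\mu+A_\mu$. The metric is $2dx^{+}dx^{-}-dx^{k}dx^{k}$ with
$k=1,2$, and a dot is the derivative with respect to $t=x^{+}$. The
null-plane is $\Sigma=S^{1}\times T_{\perp}$, where $x^{-}$ has period $L$
and $T_\perp$ is a flat two-torus. We write $\int$ for the integral over
$\Sigma$, $\Omega$ for its volume, and $\Delta=\partial_k\partial_k$. The
operator $\Delta^{-1}$ inverts $\Delta$ on functions of zero mean and
annihilates constants. Fields are smooth unless stated otherwise. In any
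orthogonal representation we define $j(u,v)\in\mathfrak g$ by
\begin{equation}
\ip{\lambda}{j(u,v)}=\ip{\lambda u}{v}\qquad(\lambda\in\mathfrak g).
\end{equation}
It is antisymmetric and equivariant, and it equals $[u,v]$ in the adjoint
representation.

The lagrangian density is
\begin{equation}
\mathcal L_{YM}=\tfrac12|F_{+-}|^{2}+\ip{F_{+k}}{F_{-k}}-\tfrac12|F_{12}|^{2}.
\end{equation}
With $E=F_{+-}$ and the Bianchi identity $D_+F_{-k}=D_-F_{+k}-D_kE$, the
field equations are
\begin{equation}
\G\equiv D_-E+D_kF_{-k}=0,\qquad
2D_-F_{+k}=\C_k\equiv D_kE+D_lF_{lk},\qquad D_+E=D_kF_{+k}.
\label{EL}
\end{equation}

\subsection{Constraint structure and classification}

The momenta are $\pi^{+}=0$, $\pi^{-}=E$ and $\pi^{k}=F_{-k}$, so the primary
constraints are $\pi^{+}$ and $\phi^{k}=\pi^{k}-F_{-k}$. On their surface the
canonical one-form and hamiltonian are
\begin{gather}
\theta=\int\big(\ip{E}{\delta A_-}+\ip{F_{-k}}{\delta A_k}\big),\notag\\
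H_C=H-\int\ip{A_+}{\G},\qquad H=\tfrac12\int\big(|E|^2+|F_{12}|^2\big).
\end{gather}
Conservation of $\pi^{+}$ gives Gauss's law $\G\approx0$. Conservation of
$\phi^{k}$ gives the second equation in (\ref{EL}), with $F_{+k}$ as the
unknown multiplier. It can be solved only if $\C_k$ is orthogonal to the
kernel of $D_-$, which we now describe.

Let $T$ be a maximal torus with algebra $\mathfrak t$, and let
$\Lambda\subset\mathfrak t$ be the kernel of the exponential map. An element
$a\in\mathfrak t$ acts on a vector of weight $\mu$ as $i\mu(a)$. Fix an
alcove $\mathfrak A$, that is, a component of the set where
$\alpha(a)\notin(2\pi/L)\mathbb Z$ for all roots $\alpha$. An element of $G$
is regular if its centralizer has the dimension of $T$. We use two standard
facts \cite{BtD}. The map $(gT,a)\mapsto ge^{-La}g^{-1}$ is a diffeomorphism
of $G/T\times\mathfrak A$ onto the regular elements, and the other elements
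form a closed set of codimension three.

Let $\mathcal U(x^{-},x^{\perp})$ be the parallel transport from $0$ to
$x^{-}$. We call the field \emph{regular} if the Wilson loop
$\mathcal U(L,x^{\perp})$ is regular for every $x^{\perp}$. Since $T_\perp$
has only two dimensions, transversality shows that regular fields are open
and dense among all gauge fields on $\Sigma$. For a regular field write
$\mathcal U(L,x^{\perp})=ge^{-La}g^{-1}$. The gauge transformation
$\mathcal U\,g\,e^{x^{-}a}$ is periodic and leads to the gauge of \cite{FNP},
\begin{equation}
A_-=a(x^{\perp})\in\mathfrak A.\label{gauge1}
\end{equation}
The function $a$ is unique, and $g$ is determined locally up to a $T$-valued
function of $x^{\perp}$. The transformed fields are therefore sections
associated with a $T$-bundle over $T_\perp$, as is usual in diagonal gauges
\cite{BT}. The bundle is classified by a magnetic flux in $\Lambda$. Every
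flux occurs, because all $G$-bundles over $T_\perp$ are trivial. For each
flux we fix a $T$-connection $\nabla_k=\partial_k+\beta_k$ with constant
curvature $f=[\nabla_1,\nabla_2]$.

Let $P$ project a field on its neutral part, the part annihilated by
$\mathfrak t$, and average it over $x^{-}$. Fields in the range of $P$ are
\emph{zero modes} and those in its kernel are \emph{normal modes}. The
operator $\D=\partial_-+a$ has eigenvalues $i(2\pi n/L+\mu(a))$, so it
vanishes on zero modes and is invertible on normal modes. We put $\D^{-1}=0$
on zero modes. The additional secondary constraint is thus
\begin{equation}
P\C_k\approx0.\label{zmc}
\end{equation}

Decompose $A_k=\beta_k+b_k+\chi_k$, with $b_k$ a zero mode and
$\chi=(\chi_1,\chi_2)$ normal. A transformation $e^{\lambda(x^\perp)}\in T$
fixes $PE$ and adds $\partial_k\lambda$ to $b_k$. By solving a Poisson
equation for $\lambda$ we can impose the second gauge condition
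\begin{equation}
PE-\partial_kb_k=p/\Omega,\qquad p\in\mathfrak t\ \text{constant on }\Sigma.
\label{gauge2}
\end{equation}
The remaining transformations $\gamma:T_\perp\to T$ have constant
$\gamma^{-1}\partial_k\gamma$ and form the group $T\times\Lambda^{2}$.

Next fix $\xi\in\mathfrak A$, put $\D_\xi=\partial_-+\xi$, and define $\eta$ by
\begin{equation}
\chi=R(a)\eta,\qquad R(a)=(\D_\xi\D^{-1})^{1/2}.\label{R}
\end{equation}
This is the oscillator normalization of \cite{FNP,FNPP,KMPV} in position
space. Corresponding eigenvalues of $-i\D$ and $-i\D_\xi$ have the same sign,
because $a$ and $\xi$ lie in the same alcove. Hence $R$ is real, symmetric
and positive on normal modes. It commutes with $\mathfrak t$ and
$\partial_-$, and $R\D R=\D_\xi$.

From $F_{-k}=\D\chi_k-\partial_ka$ we get
\begin{equation}
\G=\D\big(E+\nabla_k\chi_k+[b_k,\chi_k]\big)+2[\partial_ka,\chi_k]
+j(\chi,\D\chi)-\Delta a.\label{Gauss}
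\end{equation}
Its zero mode is $\rho-\Delta a$, where
$\rho=Pj(\chi,\D\chi)=Pj(\eta,\D_\xi\eta)$ depends only on $\eta$. If $q$ is
the mean value of $a$, Gauss's law is equivalent to
\begin{gather}
Q\equiv\int\rho=0,\qquad a=q+\Delta^{-1}\rho,\label{a}\\
E=E^{\circ}+\partial_kb_k-[b_k,\chi_k],\qquad
E^{\circ}=\frac p\Omega-\nabla_k\chi_k
-\D^{-1}\big(2[\partial_ka,\chi_k]+j(\chi,\D\chi)\big).\label{E}
\end{gather}
We also have
\begin{equation}
F_{12}=f+\nabla_1\chi_2-\nabla_2\chi_1+[\chi_1,\chi_2]
+\partial_1b_2-\partial_2b_1+[b_1,\chi_2]-[b_2,\chi_1].\label{F}
\end{equation}
These formulas express $H$ through $Y=(q,p,\eta)$ and $b$. We use them to
define $H(Y,b)$ also when $Q\neq0$.

A variation $\delta b_k=\zeta_k$ at fixed $Y$ gives $\delta E=D_k\zeta_k$,
and so $\delta H=-\int\ip{\zeta_k}{\C_k}$. The constraint (\ref{zmc})
therefore says that $H$ is stationary in $b$. Consider the terms linear in
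$b$ in (\ref{E}) and (\ref{F}). Those with derivatives are zero modes and the
commutators are normal modes, so the two kinds are orthogonal. The squares of
the first kind integrate to $\int\sum_{k,l}|\partial_lb_k|^{2}$. The mixed
products of the second kind cancel, since $b_1$ and $b_2$ act as commuting
antisymmetric operators:
\[
\ip{[b_1,\chi_1]}{[b_2,\chi_2]}=\ip{[b_1,\chi_2]}{[b_2,\chi_1]}.
\]
It follows that
\begin{equation}
H=H|_{b=0}+\int\Big(\tfrac12\ip{b_k}{(-\Delta+M)b_k}-\ip{\sigma_k}{b_k}\Big),
\qquad\sigma_k=P\C_k|_{b=0},
\end{equation}
where $M(x^{\perp})$ is the symmetric matrix on $\mathfrak t$ given by
\begin{equation}
\ip{\lambda}{M\lambda}=\frac1L\int_0^Ldx^{-}\,|\lambda\chi|^{2}.\label{M}
\end{equation}

The kernel of $-\Delta+M$ consists of the constants $\lambda$ with
$\lambda\chi=0$, or equivalently $\lambda\eta=0$. These generate the gauge
transformations that fix the field. We call the field \emph{irreducible} if
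its stabilizer is finite, so that this kernel is zero. In that case the
self-adjoint elliptic operator $-\Delta+M$ is invertible, and (\ref{zmc}) has
the unique solution
\begin{equation}
b_k=(-\Delta+M)^{-1}\sigma_k.\label{b}
\end{equation}
This includes the constant part of $b_k$. That part has no expansion in
powers of $\eta$, because $\Lambda^{2}$ shifts it by amounts that do not
depend on the amplitude of $\eta$.

We can now classify the constraints. The momentum $\pi^{+}$ and the gauge
generator $D_-\pi^{-}+D_k\pi^{k}\approx\G$ are first class. The normal modes
of $\phi^{k}$ are second class, with matrix $-2\D$. The zero modes of
$\phi^{k}$ generate the variation $\zeta_k$ used above, so they form second
class pairs with $P\C_k$, with bracket $\Delta-M$.

Let $\mathcal O$ be the set of $Y$ for which $q+\Delta^{-1}\rho$ takes values
in $\mathfrak A$ and $\eta$ is irreducible. We have shown that, for each
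flux, \emph{the gauge classes of regular irreducible solutions of the
constraints are in one-to-one correspondence with the points of}
\begin{equation}
\{Y\in\mathcal O:\ Q=0\}\big/(T\times\Lambda^{2}).\label{phase}
\end{equation}
This space contains fields of arbitrarily large amplitude. Indeed, for each
positive root take two modes with the same transverse profile and with
eigenvalues of $-i\D_\xi$ of opposite signs. A suitable ratio of their
amplitudes makes $\rho$ vanish.

\subsection{Equations of motion}\label{eom}

The field equations, together with $E=F_{+-}$, follow from the gauge
invariant action $I=\int dt\,(\theta(\partial_t)-H_C)$. The construction of
the gauge (\ref{gauge1}), (\ref{gauge2}) is smooth in $t$, so any regular
history can be brought to it. Moreover, every variation is the sum of one
that preserves these conditions and an infinitesimal gauge transformation.
The parameter of the latter has normal part $\D^{-1}\delta A_-$, and its zero
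mode solves a Poisson equation. No equation is therefore lost by fixing the
gauge in $I$.

In this gauge, and without using Gauss's law,
\begin{align}
\theta&=\int\big(\ip{PE}{\delta a}-\ip{\partial_ka}{\delta b_k}
+\ip{\D\chi}{\delta\chi}\big)\notag\\
&=\ip{p}{\delta q}+\int\ip{\D_\xi\eta}{\delta\eta}
+\delta\int\ip{a}{\partial_kb_k}.\label{theta}
\end{align}
The term containing $\delta R$ vanishes because $(\delta R)\D R$ is
antisymmetric. By (\ref{Gauss}), we may replace the variables $a-q$ and
$(1-P)E$ by $\G'=\G-Q/\Omega$. If $\bar A_+$ is the mean of $PA_+$, then up
to endpoint terms
\[
I=\int dt\,\Big(\ip{p}{\dot q}+\int\ip{\D_\xi\eta}{\dot\eta}-H
+\int\ip{A_+}{\G'}+\ip{\bar A_+}{Q}\Big).
\]
Varying $A_+$ gives $\G'=0$ and $Q=0$. Varying $\G'$ determines
$A_+-\bar A_+$, and varying $b$ gives (\ref{b}). The multiplier $\bar A_+$
stays free, and we set it to zero by a $T$-valued transformation that depends
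only on $t$. Finally, varying $Y$ gives
\begin{equation}
\dot q=\frac{\partial h}{\partial p},\qquad
\dot p=-\frac{\partial h}{\partial q},\qquad
\dot\eta=-\tfrac12\D_\xi^{-1}\frac{\delta h}{\delta\eta},\label{Ham}
\end{equation}
with
\begin{equation}
h(Y)=\min_bH=H|_{b=0}-\tfrac12\int\ip{\sigma_k}{(-\Delta+M)^{-1}\sigma_k}.
\end{equation}
The charge $Q$ generates constant $T$-rotations, so it is conserved by
(\ref{Ham}). Thus the regular irreducible solutions of (\ref{EL}) are, up to
gauge, exactly the solutions of (\ref{Ham}) in $\mathcal O$ with $Q=0$.

The potential $A_+$ can be made explicit. Its normal part follows from
$E=\dot a-\D A_+$. For its zero mode, apply $P$ to the last equation in
(\ref{EL}) and use (\ref{gauge2}) and $(1-P)F_{+k}=\frac12\D^{-1}\C_k$. The
terms in $\dot b_k$ cancel, $\Delta^{-1}$ removes $\dot p$, and
\begin{equation}
A_+=-\D^{-1}E+\Delta^{-1}\Big(P[\D^{-1}E,E]+\partial_kP[\chi_k,\D^{-1}E]
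+\tfrac12Pj(\chi,\D^{-1}\C)\Big).\label{Aplus}
\end{equation}

\subsection{Dirac brackets}\label{db}

The Dirac bracket is the inverse of the two-form induced on the surface of
the second class constraints and gauge conditions \cite{HT}. We keep the
finitely many charges $Q$ as first class constraints. Let $\tau_i$ be an
orthonormal basis of $\mathfrak t$. From (\ref{theta}), the non-vanishing
brackets of the independent variables are
\begin{equation}
\{q^{i},p^{j}\}_D=\delta^{ij},\qquad
\{\eta(x),\eta(y)\}_D=-\tfrac12\,\mathsf k_\xi(x^{-}-y^{-})\,
\delta^{2}(x^{\perp}-y^{\perp}).\label{DB}
\end{equation}
Here $\mathsf k_a$ is the periodic kernel of $\D^{-1}$, which for $|s|<L$ is
\begin{equation}
\mathsf k_a(s)=
\begin{cases}
\frac12e^{-sa}\big(\epsilon(s)+\coth(La/2)\big)&\text{on charged components},\\
\frac12\epsilon(s)-s/L&\text{on neutral components},
\end{cases}
\end{equation}
with $\epsilon$ the sign function. The brackets (\ref{DB}) do not depend on
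the fields, so the Jacobi identity holds.

For a zero mode $\lambda$, they give
$\{\eta,\int\ip{\lambda}{\rho}\}_D=\lambda\eta$, and this rotation leaves
$\rho$ fixed. Also, (\ref{R}) gives
$\delta\chi=R\,\delta\eta-\frac12w_i\,\delta a^{i}$, where
$w_i=\D^{-1}\tau_i\chi$. If $\mathsf g=\mathsf g(x^{\perp}-y^{\perp})$ is the
kernel of $\Delta^{-1}$, the chain rule yields
\begin{gather}
\{a^{i}(x),a^{j}(y)\}_D=0,\qquad\{a^{i},p^{j}\}_D=\delta^{ij},\notag\\
\{\chi,p^{i}\}_D=-\tfrac12w_i,\qquad
\{\chi(x),a^{i}(y)\}_D=\frac{\mathsf g}{L}\,\tau_i\chi(x),\label{DB2}\\
\begin{split}
\{\chi(x),\chi(y)\}_D={}&-\tfrac12\,\mathsf k_a(x^{-}-y^{-})\,
\delta^{2}(x^{\perp}-y^{\perp})\\
&-\frac{\mathsf g}{2L}\big(\tau_i\chi(x)\otimes w_i(y)
-w_i(x)\otimes\tau_i\chi(y)\big).
\end{split}\label{DB3}
\end{gather}
The quantities $\sigma_k$ and $M$ are explicit functions of $a$, $p$ and
$\chi$. By (\ref{b}), the bracket of any functional $X$ with the zero modes is
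\begin{equation}
\{X,b_k\}_D=(-\Delta+M)^{-1}\big(\{X,\sigma_k\}_D-\{X,M\}_D\,b_k\big).
\label{DB4}
\end{equation}
The brackets of $E$ and $A_+$ then follow from (\ref{E}) and (\ref{Aplus}).

\section{Scalar chromodynamics $SQCD_4$}

Let $\Phi$ take values in a real orthogonal representation $W$ with neutral
subspace $W_0$; complex fields are treated as pairs of real ones. The
lagrangian density is
\begin{equation}
\mathcal L=\mathcal L_{YM}+\ip{D_+\Phi}{D_-\Phi}
-\tfrac12\ip{D_k\Phi}{D_k\Phi}-V(\Phi).
\end{equation}
We assume that $V$ is an invariant polynomial of degree at most four and
that, for some $m>0$,
\begin{equation}
V''(\Phi)[\zeta,\zeta]\geq m^{2}|\zeta|^{2}\qquad(\Phi\in W,\ \zeta\in W_0).
\label{convex}
\end{equation}
The model of \cite{CPZ} has $G=SU(2)$, $W=\mathfrak g\oplus\mathfrak g$ and
$V=\frac12m^{2}|\Phi|^{2}$, and one may add a positive multiple of
$|\Phi|^{4}$. If $W_0=0$, as for fundamental scalars of $SU(N)$, condition
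(\ref{convex}) is empty and Higgs potentials are allowed.

The field equations are $\G=0$, $2D_-F_{+k}=\C_k$, $2D_-D_+\Phi=\C_\Phi$ and
$D_+E=D_kF_{+k}+j(\Phi,D_+\Phi)$, where now
\begin{align}
\G&=D_-E+D_kF_{-k}+j(\Phi,D_-\Phi),\notag\\
\C_k&=D_kE+D_lF_{lk}-j(\Phi,D_k\Phi),\\
\C_\Phi&=D_kD_k\Phi-E\Phi-V'(\Phi).\notag
\end{align}

\subsection{Constraint structure and classification}

There is a new primary constraint $\Theta=\Pi-D_-\Phi$. The one-form $\theta$
acquires the term $\int\ip{D_-\Phi}{\delta\Phi}$, and
\begin{equation}
H=\int\big(\tfrac12|\mathcal F|^{2}+V(\Phi)\big),\qquad
\mathcal F=(E,F_{12},D_1\Phi,D_2\Phi).\label{HS}
\end{equation}
The definition of a regular field now includes the condition
$\mu(a(x^\perp))\notin(2\pi/L)\mathbb Z$ for all non-zero weights $\mu$ of
$W$. This divides the alcove into finitely many convex cells, and from here
on $\mathfrak A$ denotes the cell in which $a$ takes its values. For adjoint
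scalars nothing changes. The secondary constraints are $\G\approx0$ and
$P\C\approx0$, where $\C=(\C_1,\C_2,\C_\Phi)$.

Split $\Phi=\varphi+\chi_\Phi$ into zero and normal modes, and put
$z=(b_1,b_2,\varphi)$ and $\chi=(\chi_1,\chi_2,\chi_\Phi)$. We define $\eta$,
$\rho$, $E^{\circ}$, $M$ and $\mathcal O$ as before, with this enlarged
$\chi$. Since $j(\varphi,\D\chi_\Phi)=\D j(\varphi,\chi_\Phi)$, Gauss's law
still gives (\ref{a}). Equation (\ref{F}) is unchanged, and
\begin{align}
E&=E^{\circ}+\partial_kb_k-[b_k,\chi_k]-j(\varphi,\chi_\Phi),\label{ES}\\
D_k\Phi&=\nabla_k\chi_\Phi+\chi_k\chi_\Phi+\partial_k\varphi
+b_k\chi_\Phi+\chi_k\varphi.\label{DS}
\end{align}
The term $b_k\varphi$ vanishes, so $\mathcal F$ is affine in $z$. A variation
$\delta z=\zeta$ gives $\delta E=D_k\zeta_k-j(\zeta_\Phi,\Phi)$, because
$j(W_0,W_0)=0$. Integrating by parts we find again
$\delta H=-\int\ip{\zeta}{\C}$.

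The terms of $\mathcal F$ that are linear in $z$ and have no derivatives are
still normal modes, since $j(\varphi,\cdot)$ is orthogonal to $\mathfrak t$
and $\mathfrak g\,\varphi$ is orthogonal to $W_0$. Products of $b$ with
$\varphi$ can then arise in $H$ in only two places, from (\ref{ES}) and from
(\ref{DS}), and they cancel:
\begin{equation}
\ip{[b_k,\chi_k]}{j(\varphi,\chi_\Phi)}+\ip{b_k\chi_\Phi}{\chi_k\varphi}
=\ip{b_k(\chi_k\varphi)}{\chi_\Phi}+\ip{b_k\chi_\Phi}{\chi_k\varphi}=0.
\end{equation}
The hamiltonian therefore separates:
\begin{align}
H={}&\tfrac12\int|\mathcal F|^{2}_{z=0}
+\int\Big(\tfrac12\ip{b_k}{(-\Delta+M)b_k}-\ip{\sigma_k}{b_k}\Big)\notag\\
&+\int\Big(\tfrac12\ip{\varphi}{(-\Delta+N)\varphi}
-\ip{\sigma_\Phi}{\varphi}+V(\varphi+\chi_\Phi)\Big).\label{split}
\end{align}
Here $\sigma_k=P\C_k|_{z=0}$, $\sigma_\Phi=P(D_kD_k\Phi-E\Phi)|_{z=0}$, and
$N\geq0$ is the matrix on $W_0$ given by
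\[
\ip{\zeta}{N\zeta}=\frac1L\int_0^Ldx^{-}\,
\big(|j(\zeta,\chi_\Phi)|^{2}+|\chi_1\zeta|^{2}+|\chi_2\zeta|^{2}\big).
\]

For irreducible fields the vector zero modes are again given by (\ref{b}),
whatever the potential. The scalar zero mode obeys
\begin{equation}
(-\Delta+N)\varphi+PV'(\varphi+\chi_\Phi)=\sigma_\Phi.\label{phi}
\end{equation}
The second line of (\ref{split}) is a continuous functional on the Sobolev
space $H^{1}(T_\perp,W_0)$. By (\ref{convex}), its Hessian satisfies
\[
K_\Phi\equiv-\Delta+N+PV''(\Phi)P\ \geq\ -\Delta+m^{2}.
\]
It is thus uniformly convex, and its minimum exists and is its only critical
point. In two dimensions $H^{1}\subset L^{6}$, so (\ref{phi}) gives
$\varphi\in H^{2}$, and repeated use of elliptic regularity shows that
$\varphi$ is smooth. For the model of \cite{CPZ} the solution is simply
\begin{equation}
\varphi=(-\Delta+N+m^{2})^{-1}\sigma_\Phi.
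\end{equation}

The first class constraints are $\pi^{+}$ and
$D_-\pi^{-}+D_k\pi^{k}+j(\Phi,\Pi)$. The second class ones are $\phi^{k}$,
$\Theta$ and $P\C$, with the invertible blocks $\D$, $-\Delta+M$ and
$K_\Phi$. \emph{For each flux and each cell, the gauge classes of regular
irreducible solutions of the constraints are again given by (\ref{phase}).}

\subsection{Equations of motion}

Since $\int\ip{D_-\Phi}{\delta\Phi}=\int\ip{\D\chi_\Phi}{\delta\chi_\Phi}$,
formula (\ref{theta}) holds with the enlarged $\eta$. The argument of
subsection \ref{eom} then applies with $z$ in place of $b$. The field
equations are equivalent to $Q=0$ and (\ref{Ham}), with
\begin{equation}
h(Y)=\min_zH(Y,z)=H(Y,z(Y)),
\end{equation}
where $z(Y)$ is the solution of (\ref{b}) and (\ref{phi}). Formula
(\ref{Aplus}) also holds with the enlarged $\chi$ and $\C$, because
$Pj(\Phi,D_+\Phi)=\frac12Pj(\chi_\Phi,\D^{-1}\C_\Phi)$.

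\subsection{Dirac brackets}

Subsection \ref{db} used only (\ref{R}), (\ref{a}), (\ref{b}) and
(\ref{theta}), so (\ref{DB})--(\ref{DB4}) remain valid. The one new bracket
comes from differentiating (\ref{phi}):
\begin{equation}
\{X,\varphi\}_D=K_\Phi^{-1}\Big(\{X,\sigma_\Phi\}_D-\{X,N\}_D\,\varphi
-PV''(\Phi)\{X,\chi_\Phi\}_D\Big).
\end{equation}

To compare with \cite{CPZ}, take $G=SU(2)$ with adjoint scalars and put $\xi$
at the midpoint of the alcove. Then $\coth(L\xi/2)=0$ on the charged
components. The charged components of $e^{x^{-}\xi}\eta$ are antiperiodic,
like the half-integer modes of \cite{PKP}, and their bracket is exactly the
one found in \cite{Tomboulis,CPZ},
\[
-\tfrac14\,\epsilon(x^{-}-y^{-})\,\delta^{2}(x^{\perp}-y^{\perp}).
\]
The bracket of the neutral components tends to it as $L\to\infty$. The
original fields obey (\ref{DB3}) instead, which depends on the Wilson loop
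and has a term that is non-local in $x^{\perp}$. That term also gives a
non-zero bracket between gluons and scalars.

\section{Existence of the time evolution}

We now solve (\ref{Ham}) with a given smooth initial value
$Y_0\in\mathcal O$; the free Yang-Mills field is the case $W=0$. We use
Galerkin approximation, estimate the time derivatives, and recover the
spatial ones from the equation. These are standard methods \cite{Lions}. They
apply here because of two properties that we prove first: $h$ is analytic on
the space of finite energy, and its Hessian becomes coercive after adding a
conserved longitudinal momentum.

Let $\Hs^{\ell}$ be the space of $Y=(q,p,\eta)$ with
$\eta\in H^{\ell}(\Sigma)$ and $P\eta=0$. Its norm $\|\cdot\|_\ell$ is
defined with the operator $1-\partial_-^{2}-\nabla_k\nabla_k$, and
$\Hs^{-1}$ is dual to $\Hs^{1}$ under the $L^{2}$ pairing $(\cdot,\cdot)$. We
put $\bar Y=(q,p,0)$ and write (\ref{Ham}) as $\dot Y=Jh'(Y)$. The operator
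$J$ is antisymmetric and bounded on each $\Hs^{\ell}$, and $J^{-1}$ maps
$\Hs^{\ell}$ into $\Hs^{\ell-1}$.

\subsection{Properties of the hamiltonian}

\paragraph{Analyticity.}
Let $\mathcal Z=L^{4}(T_\perp;H^{1/2}(S^{1}))$, which embeds in
$L^{4}(\Sigma)$. If $\eta_n$ are the Fourier coefficients in $x^{-}$, the
two-dimensional inequality $\|u\|_{L^4}^{2}\leq C\|u\|_{L^2}\|u\|_{H^1}$ gives
\begin{equation}
\|\eta\|_{\mathcal Z}^{2}\leq C\sum_n(1+|n|)\,\|\eta_n\|_{L^{2}}\|\eta_n\|_{H^{1}}
\leq C\,\|\D_\xi\eta\|_0\,\|\eta\|_1.\label{interp}
\end{equation}
On the circle, a function $\lambda\in H^{1}$ is a bounded multiplier of
$L^{2}$ and of $H^{1}$, hence of $H^{1/2}$. Writing
$\ip{\lambda}{j(u,\D v)}=\ip{\lambda u}{\D v}$, we obtain by duality
\begin{equation}
\|j(u,\D v)\|_{L^{2}(T_\perp;H^{-1}(S^{1}))}
\leq C\|u\|_{\mathcal Z}\|v\|_{\mathcal Z}.\label{prod}
\end{equation}
In particular, $\rho$ is a bounded quadratic map from $\mathcal Z$ to
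$L^{2}(T_\perp)$. Thus $a$ is a continuous polynomial in
$(q,\eta)\in\mathfrak t\times\mathcal Z$, with values in
$H^{2}(T_\perp)\subset C^{0}\cap W^{1,4}$. The conditions that define
$\mathcal O$ therefore define an open set $\mathcal O^{1}\subset\Hs^{1}$.

Near a continuous function $a_0$ with values in $\mathfrak A$ we have, on
normal modes,
\[
R(a)=R(a_0)\big(1+(a-a_0)\D_{a_0}^{-1}\big)^{-1/2},\qquad
\D_a^{-1}=R(a)^{2}\D_\xi^{-1}.
\]
The binomial series converges when $\|a-a_0\|_{C^0}$ is small. So $R(a)$ and
$\partial R/\partial a^{i}$ are analytic in $a\in C^{0}$ as operators on the
mixed spaces used here. The same holds for $\D^{-1}$, which gains one
derivative in $x^{-}$. Substituting
$\nabla_k\chi=R\nabla_k\eta+\partial_ka^{i}(\partial R/\partial a^{i})\eta$ in
(\ref{F}), (\ref{ES}) and (\ref{DS}) gives
\begin{equation}
\mathcal F=\mathsf d\,R(a)\nabla\eta+\mathsf d_0\nabla z+\mathcal F_0(Y,z).
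\label{struct}
\end{equation}
Here $\mathsf d$ is the constant matrix defined by
$\mathsf d\nabla u=(-\nabla_ku_k,\nabla_1u_2-\nabla_2u_1,\nabla_1u_\Phi,\nabla_2u_\Phi)$,
and $\mathsf d_0$ differs from it by the sign of the first entry. Apart from
$f$ and $p/\Omega$, the remainder $\mathcal F_0$ consists of
$\D^{-1}j(\chi,\D\chi)$, which is controlled by (\ref{prod}), and of products
of two $L^{4}$ functions, possibly acted on by $\D^{-1}$. Hence
$\mathcal F_0\in L^{2}(\Sigma)$ and $\int V$ are analytic with respect to the
weak norm
\begin{equation}
|q|+|p|+\|\eta\|_{\mathcal Z}+\|z\|_{L^{4}}.\label{weak}
\end{equation}

It follows that $H$ is analytic on $\mathcal O^{1}\times H^{1}(T_\perp)$, and
(\ref{split}) holds there. Since $M\in L^{2}$, the non-negative form
$-\Delta+M$ is a compact perturbation of $1-\Delta$ on $H^{1}$. It has no
kernel, so it is coercive, as is $K_\Phi$. The minimizer $z(Y)$ thus exists
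and is unique, and by the implicit function theorem $z(Y)$ and $h(Y)$ are
analytic on $\mathcal O^{1}$.

\paragraph{Coercivity.}
Let $v=(\delta q,\delta p,\delta\eta)$ and $\zeta=z'(Y_0)v$, and let $\nu$ be
the norm (\ref{weak}) of $(v,\zeta)$, so that $\nu\leq C\|v\|_1$. Because $H$
is stationary in $z$, $h''(Y_0)[v,v]$ is the second derivative of $H$ in the
direction $(v,\zeta)$:
\[
h''(Y_0)[v,v]=\|\delta\mathcal F\|_0^{2}+(\mathcal F,\delta^{2}\mathcal F)+O(\nu^{2}).
\]
With $u=R(a)\delta\eta$, formula (\ref{struct}) gives in $L^{2}$
\[
\delta\mathcal F=\mathsf d\nabla u+\mathsf d_0\nabla\zeta+O(\nu),\qquad
\delta^{2}\mathcal F=O(\nu\|v\|_1),\qquad\nabla u=R\nabla\delta\eta+O(\nu).
\]
The terms $\mathsf d\nabla u$ and $\mathsf d_0\nabla\zeta$ are orthogonal,
being a normal mode and a zero mode. Integration by parts gives
$\|\mathsf d\nabla u\|_0^{2}=\|\nabla u\|_0^{2}+O(\|u\|_0^{2})$, where the
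error comes from $f$. As $R$ has a bounded inverse,
\[
h''(Y_0)[v,v]\geq c\|\nabla\delta\eta\|_0^{2}-C\nu\|v\|_1,\qquad c>0.
\]
For every $\varepsilon>0$ we have
$\nu\leq\varepsilon\|v\|_1+C_\varepsilon(|\bar v|+\|\D_\xi\delta\eta\|_0)$.
For $\delta\eta$ this follows from (\ref{interp}). For $\zeta$ it holds
because $z'(Y_0)$ is compact from $\Hs^{1}$ to $L^{4}$, which implies
$\|\zeta\|_{L^4}\leq\varepsilon\|v\|_1+C_\varepsilon\|v\|_0$. We take
$\varepsilon$ small and then $\kappa$ large, and define
\[
\tilde h=h+\kappa\|\D_\xi\eta\|_0^{2}.
\]
With a new constant $c>0$ we obtain
\begin{equation}
\tilde h''(Y)[v,v]+2\kappa|\bar v|^{2}\geq c\|v\|_1^{2}\label{coercive}
\end{equation}
at $Y_0$, and by continuity on an open ball $\mathcal B\subset\mathcal O^{1}$
centred there. By analyticity we can choose $\mathcal B$ so that every
derivative of $\tilde h$ is bounded on it. Inequality (\ref{coercive}) shows
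that the map $\Psi(Y)=\tilde h'(Y)+2\kappa\bar Y$ has an invertible
derivative and satisfies
\begin{equation}
(\Psi(Y_1)-\Psi(Y_2),Y_1-Y_2)\geq c\|Y_1-Y_2\|_1^{2}.\label{mono}
\end{equation}
It is therefore a diffeomorphism of $\mathcal B$ onto an open subset of
$\Hs^{-1}$.

The term added to $h$ generates $\eta\mapsto e^{\kappa t\D_\xi}\eta$, a
translation in $x^{-}$ combined with a constant $T$-rotation. This is an
isometry that preserves $h$ and $J$. It turns solutions of (\ref{Ham}) into
solutions of
\begin{equation}
\dot Y=J\tilde h'(Y),\label{Ham2}
\end{equation}
and conversely, so it is enough to solve (\ref{Ham2}).

\paragraph{Higher regularity.}
The translations $\mathcal T_s=e^{s_0\partial_-}e^{s_1\nabla_1}e^{s_2\nabla_2}$
change $\beta_k$ by constants. These are absorbed in $b_k$, over which $H$ is
minimized, so $\tilde h$ is invariant. Hence $\tilde h'$ and $\Psi^{-1}$
commute with $\mathcal T_s$ for small $s$. Now $Y$ belongs to
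$\Hs^{\ell\pm1}$ exactly when $s\mapsto\mathcal T_sY$ is of class $C^{\ell}$
in $\Hs^{\pm1}$. Differentiating the commutation relations at $s=0$ expresses
the spatial derivatives of the image, up to order $\ell$, as smooth functions
of those of the argument. So for all $\ell\geq0$ the maps
\begin{equation}
\tilde h':\Hs^{\ell+1}\to\Hs^{\ell-1},\qquad
\Psi^{-1}:\Hs^{\ell-1}\to\Hs^{\ell+1}\label{reg}
\end{equation}
are smooth on the parts of these spaces that lie in $\mathcal B$ and
$\Psi(\mathcal B)$.

\subsection{Solution of the initial value problem}

Let $\Pi_n$ fix $q$ and $p$ and project $\eta$ on the eigenspaces of
$-\partial_-^{2}-\nabla_k\nabla_k$ with eigenvalue at most $n$. It has finite
rank, commutes with $J$, and is an orthogonal projection tending strongly to
$1$ in every $\Hs^{\ell}$. For large $n$ we solve the ordinary differential
equation
\begin{equation}
\dot Y_n=J\Pi_n\tilde h'(Y_n),\qquad Y_n(0)=\Pi_nY_0.\label{Gal}
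\end{equation}
By (\ref{reg}) and induction, each time derivative of $Y_n$ at $t=0$
converges in every $\Hs^{\ell}$, and so is bounded uniformly in $n$.

\paragraph{Energy estimate.}
Suppose that $\dot v=J\Pi_n(Sv+r)$, where $S(t)$ is a uniformly bounded
symmetric form on $\Hs^{1}$ that satisfies (\ref{coercive}). For a large
constant $C_0$, the quantity
\[
\mathcal E=(Sv,v)+2(r,v)+2\kappa|\bar v|^{2}+C_0\|r\|_{-1}^{2}
\]
is comparable to $\|v\|_1^{2}+\|r\|_{-1}^{2}$. The antisymmetry of $J\Pi_n$
gives $(Sv+r,\dot v)=0$, so the derivative of the first two terms is
$(\dot Sv,v)+2(\dot r,v)$. Since also
$|\dot{\bar v}|\leq C(\|v\|_1+\|r\|_{-1})$, we get
\begin{equation}
|\dot{\mathcal E}|\leq C(1+\|\dot S\|)\,\mathcal E+C\|\dot r\|_{-1}^{2},
\label{energy}
\end{equation}
with $C$ independent of $n$.

Differentiating (\ref{Gal}) once gives such an equation for $v=\dot Y_n$,
with $S=\tilde h''(Y_n)$, $r=0$ and $\|\dot S\|\leq C\|v\|_1$. Thus
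$|\dot{\mathcal E}|\leq C(\mathcal E+\mathcal E^{3/2})$ while
$Y_n\in\mathcal B$. Hence there is $t_*>0$, independent of $n$, such that for
$|t|\leq t_*$ the norm $\|\dot Y_n\|_1$ is uniformly bounded and $Y_n$ stays
in the concentric ball of half the radius.

Next let $v=\partial_t^{i}Y_n$ with $i\geq2$, and assume that the lower
derivatives are bounded in $\Hs^{1}$. The form $S$ is the same, and $r$ is a
sum of terms
\[
\tilde h^{(d+1)}(Y_n)\big[\partial_t^{i_1}Y_n,\dots,\partial_t^{i_d}Y_n,\,\cdot\,\big],
\qquad d\geq2,\quad i_1+\dots+i_d=i,
\]
with all orders between $1$ and $i-1$. Each term of $\dot r$ contains $v$ at
most once, so $\|\dot r\|_{-1}\leq C(1+\|v\|_1)$. Then (\ref{energy}) gives
$|\dot{\mathcal E}|\leq C(1+\mathcal E)$. By induction, all time derivatives
of $Y_n$ are bounded in $\Hs^{1}$ on the same interval, uniformly in $n$.

\paragraph{Convergence.}
The embedding $\Hs^{1}\subset\Hs^{0}$ is compact. By the Arzel\`a-Ascoli
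theorem, a subsequence converges uniformly in $\Hs^{0}$, with all its time
derivatives, to a curve $Y$. The bounds pass to the limit, so $Y$ is a smooth
curve in $\mathcal B$ with $Y(0)=Y_0$. At a fixed time, $e_n=Y_n-\Pi_nY$
tends to zero in $\Hs^{0}$ and weakly in $\Hs^{1}$. By (\ref{mono}) and
(\ref{Gal}),
\[
c\|e_n\|_1^{2}\leq(J^{-1}\dot Y_n+2\kappa\bar Y_n,e_n)-(\Psi(\Pi_nY),e_n).
\]
The first term tends to zero because $J^{-1}\dot Y_n$ is bounded in
$\Hs^{0}$, and the second because $\Psi(\Pi_nY)$ converges in $\Hs^{-1}$. So
$Y_n\to Y$ in $\Hs^{1}$, and $Y$ solves (\ref{Ham2}).

\paragraph{Smoothness and uniqueness.}
Equation (\ref{Ham2}) can be written as
$Y=\Psi^{-1}(J^{-1}\dot Y+2\kappa\bar Y)$. If $Y$ is a smooth curve in
$\Hs^{\ell}$, the argument of $\Psi^{-1}$ is a smooth curve in
$\Hs^{\ell-1}$, and (\ref{reg}) shows that $Y$ is a smooth curve in
$\Hs^{\ell+1}$. Thus $Y$ is smooth in all variables. So is $z(Y)$, by
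elliptic regularity applied to (\ref{b}), (\ref{phi}) and their time
derivatives.

If $Y$ and $Y+v$ are smooth solutions in $\mathcal B$, then $\dot v=JSv$ with
$S=\int_0^1\tilde h''(Y+sv)\,ds$. For smooth fields (\ref{energy}) holds
without $\Pi_n$, and it gives $\|v(t)\|_1\leq C\|v(0)\|_1$. This argument can
be repeated around any point of $\mathcal O$, so two solutions with the same
initial value agree as long as they stay in $\mathcal O$.

Finally, data that satisfy the constraints determine a point
$Y_0\in\mathcal O$ with $Q=0$. The charge $Q$ is conserved, so the curve just
constructed yields a solution of all the field equations. Conversely, the
constraints are consequences of those equations. We have proved the following
result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $G$ be compact, connected and simply
connected, let $W$ be an orthogonal representation, and let $V$ be an
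invariant polynomial of degree at most four that satisfies (\ref{convex}).
Smooth regular irreducible data $(A_-,A_k,E,\Phi)$ on $\Sigma$ are the values
at $x^{+}=0$ of a smooth solution of the field equations on some slab
$(-t_*,t_*)\times\Sigma$, with $F_{+-}=E$, if and only if $\G=0$ and $P\C=0$.
While it remains regular and irreducible, the solution is unique up to gauge
transformations and is generated by $h$ through the brackets (\ref{DB}).}

\section{Remarks and conclusions}

We have extended the analysis of \cite{CPZ} to a general group,
representation and magnetic flux, with the zero modes included. The vector
zero modes obey a linear equation that is independent of the scalar
potential, and the scalar zero mode minimizes a convex functional. Both are
determined uniquely, with no restriction on the coupling. The theorem shows
that the list of constraints is complete in a strong sense: every point of
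the reduced phase space comes from an actual solution, and no data on a
second hypersurface are needed.

Condition (\ref{convex}) cannot simply be dropped. Take $W_0\neq0$,
$V=\frac14(|\Phi|^{2}-1)^{2}$, $\chi_\Phi=0$ and $\chi_k$ small. Then
$\varphi=0$ solves (\ref{phi}), but a constant of unit length has lower
energy, so the minimizer is a second solution. The variables $Y$ then no
longer determine the state.

The results are classical, local in $x^{+}$, and restricted to finite volume
and to regular irreducible fields. Regularity is generic among all gauge
fields in the pure theory and with adjoint scalars, but we do not claim that
it is generic inside the constraint surface, or for every representation. The
behaviour of a solution that reaches a wall of $\mathfrak A$, the infinite
volume limit of the dynamics, and the operator ordering in $h$ are not
settled here.

\end{document}
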